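# The stability domain of compressible current-vortex sheets in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the necessary and sufficient condition for a planar current-vortex sheet with non-collinear magnetic fields to lie in the interior of the linear stability domain of three-dimensional ideal compressible MHD. The densities, sound speeds and fields on the two sides are arbitrary. The stable velocity jumps form an explicit convex body, together with at most two explicit isolated points, which can occur. This body is strictly larger than the domain given by Trakhinin's sufficient condition, and it does not converge to Syrovatskii's domain in the incompressible limit. Throughout its interior we construct a frequency-dependent secondary symmetrizer and prove linear well-posedness with loss of one derivative. The loss is optimal outside the closure of Trakhinin's domain.

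## 1. The problem and previous results

Two uniform ideal plasmas fill $X_3>0$ (index $j=1$) and $X_3<0$ (index $j=2$). They have densities $\rho_j>0$ and sound speeds $c_j>0$. Their velocities $v_j$ and magnetic fields $B_j$ are tangent to the interface. As is usual in the three-dimensional theory, $B_1$ and $B_2$ are linearly independent. Put

$$a_j=\frac{B_j}{\sqrt{\rho_j}},\qquad b_j=\sqrt{c_j^2+|a_j|^2},\qquad \theta_j=\frac{c_j}{b_j},\qquad u=v_2-v_1=u_1a_1+u_2a_2 .$$

Let $U=(p,w,h)$ be the perturbation of pressure, velocity and magnetic field, and let $\varphi$ be the displacement of the interface. The entropy perturbation decouples. With $d_j=\partial_t+v_j\cdot\nabla$ and $q=p+B_j\cdot h$, the linearized equations on side $j$, with source $g=(g^p,g^w,g^h)$, are

$$\begin{aligned}
(\rho_jc_j^2)^{-1}d_jp+\operatorname{div}w&=g^p,\\
\rho_jd_jw-(B_j\cdot\nabla)h+\nabla q&=g^w,\\
d_jh-(B_j\cdot\nabla)w+B_j\operatorname{div}w&=g^h .
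\end{aligned}\tag{1}$$

The conditions at $X_3=0$ are

$$w_3=d_j\varphi\ \text{ on side } j,\qquad q\ \text{ is continuous}.\tag{2}$$

Reversing $B_j$ and $h$ on one side gives an equivalent problem, so we assume $a_1\cdot a_2\ge0$.

A *growing mode* is a nonzero solution $e^{i(k\cdot X'-\omega t)}(U(X_3),\varphi)$ with $g=0$, $k\in\mathbb R^2\setminus\{0\}$, $\operatorname{Im}\omega>0$ and $U\in L^2$. By scaling, one growing mode makes the problem ill-posed in Hadamard's sense. The sheet is *stable* if it has no growing mode. For fixed $\rho_j,c_j,a_j$, let $\mathcal S$ be the set of stable jumps $u$. The problem is to determine $\mathcal S$.

**Incompressible plasmas.** Syrovatskii [12] found the exact condition. Its strict form is

$$\rho_2u_1^2+\rho_1u_2^2<\rho_1+\rho_2.\tag{3}$$

Coulombel, Morando, Secchi and Trebeschi [3] proved nonlinear a priori estimates in the interior of the smaller set

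$$\mathcal A=\{|u_1|\le1,\ |u_2|\le1\}.$$

Sun, Wang and Zhang [11] proved nonlinear well-posedness under Syrovatskii's condition.

**Compressible plasmas.** The best general result is Trakhinin's sufficient condition [13], obtained from a secondary symmetrization of the MHD equations. It states that $\mathcal S$ contains

$$\mathcal T=\{|u_1|<\theta_1,\ |u_2|<\theta_2\}.$$

The nonlinear existence theorems of Chen and Wang [1] and Trakhinin [14], and Zhang's incompressible limit without surface tension [16], all work inside $\mathcal T$. In two dimensions, Wang and Yu [15] carried out the spectral analysis for fields of equal strength, and [9] gives a general sufficient condition.

The dispersion relation is classical [4], and it has been studied for many particular configurations, for example in [5, 6, 10]. González, Gratton and their coauthors [5, 6] describe a "secondary" instability that exists only in compressible plasmas. A necessary and sufficient condition in three dimensions has remained unknown; see [16, §1.2].

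## 2. Results

Fix a unit vector $k$ and omit the index $j$. Set $\alpha=|k\cdot a|$ and $\tau=\theta\alpha$. Let $s\le f$ be the nonnegative roots of

$$P(z)=z^4-b^2z^2+c^2\alpha^2 .$$

Then $\tau\le s\le\alpha\le f$ are the cusp, slow, Alfvén and fast speeds in the direction $k$. Define

$$m(z)^2=1-\frac{z^4}{b^2(z^2-\tau^2)}=\frac{(z^2-s^2)(f^2-z^2)}{b^2(z^2-\tau^2)},\qquad F(z)=\frac{\rho(\alpha^2-z^2)}{m(z)},\tag{4}$$

with $\operatorname{Re}m>0$.

The even function $F$ is positive on $(-\tau,\tau)$, and we set $F(\tau)=0$. If $\alpha<f$, then $-F$ increases strictly from $0$ to $\infty$ on $(\alpha,f)$. Let $Y:[0,\infty)\to[\alpha,f)$ be its inverse. If $\alpha=f$, put $Y\equiv\alpha$.

The *critical speeds* are

$$W_1(k)=\max_{0\le x\le\tau_1}\{x+Y_2(F_1(x))\},\qquad W_2(k)=\max_{0\le y\le\tau_2}\{y+Y_1(F_2(y))\}.\tag{5}$$

Put $W=\min(W_1,W_2)$ and

$$\mathcal K=\{u:\ |k\cdot u|\le W(k)\ \text{for all unit }k\}.$$

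This is a compact, convex, centrally symmetric set.

Finally, for $\{j,l\}=\{1,2\}$ let $\mu_j=\theta_j+2|a_l|^2/(a_1\cdot a_2)\in(0,\infty]$, and put

$$\mathcal E=\{\pm(\mu_ja_j-a_l):\ \mu_j\le1\}.$$

The inequality $\mu_j\le1$ forces $|a_j|>2|a_l|$. Hence $\mathcal E$ has at most two points. It is empty when the two Alfvén speeds are within a factor of 2 of each other, and also when the sound speeds are large.

**Theorem 1 (stability criterion).** *We have*

$$\mathcal K\subset\mathcal S\subset\mathcal K\cup\mathcal E .$$

*Thus a jump $u\notin\mathcal E$ is stable if and only if $u\in\mathcal K$. Without exception, $u$ lies in the interior of $\mathcal S$ if and only if*

$$|k\cdot u|<W(k)\quad\text{for all unit }k.\tag{6}$$

The set $\mathcal E$ cannot be omitted: Section 8 gives an example in which its points are stable and lie outside $\mathcal K$. The exact root count in Lemma 6 applies at these points too.

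**Corollary 2.**

1. *$\overline{\mathcal T}\subset\operatorname{int}\mathcal K$. Trakhinin's condition is therefore never necessary.*
2. *$\mathcal S\subset\mathcal A$. Hence at least the fraction $1-2/\pi$ of the area of Syrovatskii's ellipse (3) is unstable for all finite sound speeds.*
3. *$\mathcal K$ is nondecreasing in $c_1$ and $c_2$, and tends to $\mathcal A$ as $c_1,c_2\to\infty$.*
4. *$\mathcal K$ contains a disc about $0$ that is independent of $c_1,c_2$, whereas $\mathcal T$ shrinks to a point as $c_1,c_2\to0$.*

For $\gamma>0$, take the Fourier–Laplace transform in $(t,X')$ on $\operatorname{Im}\omega=\gamma$, and put $\Lambda=(|\omega|^2+|k|^2)^{1/2}$. Let $\|\cdot\|_{\sigma,\gamma}$ be the $L^2$ norm of $\Lambda^\sigma$ times the transform. Thus $\|U\|_{0,\gamma}=\|e^{-\gamma t}U\|_{L^2}$.

**Theorem 3 (well-posedness with optimal loss).** *Assume (6). For every $\gamma>0$ and every $g$ with $\|g\|_{1,\gamma}<\infty$, problem (1)–(2) has a unique solution with $e^{-\gamma t}(U,\varphi)\in L^2$. It satisfies*

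$$\|U\|_{0,\gamma}+\|\varphi\|_{1/2,\gamma}\le C\gamma^{-2}\|g\|_{1,\gamma},\tag{7}$$

*with $C$ independent of $\gamma$ and $g$. It vanishes for $t<0$ if $g$ does.*

*If in addition $u\notin\overline{\mathcal T}$, then no estimate $\|U\|_{0,\gamma}\le C_\gamma\|g\|_{\sigma,\gamma}$ with $\sigma<1$ holds for any $\gamma>0$, even for body forces $g=(0,g^w,0)$.*

Body forces preserve the constraints on the magnetic field. So no Friedrichs symmetrization with dissipative interface conditions, which would give an $L^2$ estimate without loss, can reach beyond $\overline{\mathcal T}$.

These results concern the problem linearized about a planar sheet. We do not prove nonlinear existence under (6).

**Method.** The multiplier in Section 7 is an analogue of the idea used by Mandrik and Trakhinin [8] for the plasma–vacuum interface, which has its origin in [13]. They replace the standard energy identity by a secondary one fitted to the background flow. They then prolong the system and add further identities until the interface terms are dissipative.

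The analogy can be seen on the boundary symbol $F$. The standard energy identity says that $\operatorname{Re}(iF/z)>0$ for $\operatorname{Im}z>0$. A secondary symmetrization replaces the multiplier $i/z$ by $i/(z-\sigma)$ with $|\sigma|<\tau$. The two sides share such a multiplier exactly when $|k\cdot u|<\tau_1+\tau_2$, which gives $\mathcal T$.

In place of a finite prolongation, we allow an arbitrary holomorphic multiplier in Section 7. For the dispersion relation, only the ratio of the two symbols matters, and its argument is a step function on the real axis. This gives an exact count of the growing modes (Section 5), and then a dissipative multiplier in the whole interior of $\mathcal S$ (Section 7).

## 3. The boundary symbol

Let $|k|=1$. We have

$$P(\tau)=\tau^4,\qquad P(\alpha)=\alpha^2(\alpha^2-|a|^2),\qquad P(|a|)=c^2(\alpha^2-|a|^2).$$

Hence $\tau\le s\le\alpha\le|a|\le f$, and $\tau<s$ if $\alpha>0$. Call $k$ *generic* if it is neither parallel nor perpendicular to either $a_j$. For generic $k$, we have $0<\tau<s<\alpha<f$ on both sides.

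The monotonicity of $-F$ on $(\alpha,f)$ follows from

$$F(y)^2=\rho^2b^2\,\frac{y^2-\alpha^2}{y^2-s^2}\cdot\frac{(y^2-\alpha^2)(y^2-\tau^2)}{f^2-y^2}.$$

We also record the form

$$m(z)^2=1-\frac{z^4}{|a|^2z^2+c^2(z^2-\alpha^2)},\tag{8}$$

which gives

$$m(x)\ge1\quad(|x|<\tau),\qquad 1-\frac{y^2}{|a|^2}\le m(y)^2\le1\quad(y>\alpha).\tag{9}$$

Suppose $m(z)^2=1-K$ with $K\ge1$. Then $z^4-Kb^2z^2+Kc^2\alpha^2=0$. Since $b^4\ge4c^2\alpha^2$, this forces $z$ to be real. So $m$ and $F$ are holomorphic and nonzero off the real axis, and continuous in $k$. Also $F(\bar z)=\overline{F(z)}$. Uniformly in $k$,

$$F(z)=-i\rho bz\,(1+O(|z|^{-2}))\qquad(|z|\to\infty,\ \operatorname{Im}z>0).\tag{10}$$

**Lemma 4.** *Let $z_j=\omega-k\cdot v_j$ be nonreal. The $L^2$ solutions of the transformed homogeneous system (1) on side $j$ form a line. It is spanned by a solution $R_j$, proportional to $e^{-m_j|X_3|}$, which satisfies $\operatorname{div}h=0$ and has the traces*

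$$w_3=-iz_j,\qquad h_3=ik\cdot B_j,\qquad q=(-1)^{j-1}F_j(z_j).$$

*Proof.* Write $w=-iz\xi$ and $\beta=k\cdot B$. The first and third equations of (1) give

$$p=-\rho c^2\operatorname{div}\xi,\qquad h=i\beta\xi-B\operatorname{div}\xi .$$

In particular $\operatorname{div}h=0$. The momentum equation is $\rho z^2\xi+i\beta h=\nabla q$. Its divergence gives $\Delta q=\rho z^2\operatorname{div}\xi$, and its scalar product with $B$ gives $\rho z^2B\cdot\xi=i\beta p$. Therefore

$$q=-\rho b^2(1-\tau^2/z^2)\operatorname{div}\xi,\qquad \partial_3^2q=m^2q,\qquad \rho(z^2-\alpha^2)\xi=\nabla q+i\beta B\operatorname{div}\xi .$$

So $q$ is a multiple of $e^{-m|X_3|}$, and it determines the solution. Conversely, substitution shows that these formulas define a solution for every such $q$. Normalizing by $\xi_3(0)=1$ gives the stated traces. ∎

Put $z=z_1$ and $V=k\cdot u$, so that $z_2=z-V$. By Lemma 4 and (2), growing modes correspond exactly to the zeros in $\operatorname{Im}z>0$ of

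$$D(z)=F_1(z)+F_2(z-V).\tag{11}$$

Replacing $(k,z)$ by $(-k,-\bar z)$ conjugates $D$, so it suffices to consider $V\ge0$. By Hurwitz's theorem, the existence of a growing mode is an open condition in $(k,u)$. In particular, stability need only be checked for generic $k$.

For $\alpha>0$ and $\operatorname{Im}z>0$, we have, with principal square roots,

$$F(z)=\rho\alpha^2\,\frac{(1-z^2/\alpha^2)\,(1-z^2/\tau^2)^{1/2}}{(1-z^2/s^2)^{1/2}\,(1-z^2/f^2)^{1/2}}.\tag{12}$$

Indeed, both sides are holomorphic, and they agree on the imaginary axis because $sf=b\tau$.

Choose $\log F$ real on the imaginary axis. Its imaginary part is bounded. For generic $k$, its boundary value at $x\in\mathbb R$ is $-\pi\vartheta(x)$, where $\vartheta$ is the odd step function given by the following table.

| $x$ | $(0,\tau)$ | $(\tau,s)$ | $(s,\alpha)$ | $(\alpha,f)$ | $(f,\infty)$ |
|---|---|---|---|---|---|
| $\vartheta(x)$ | $0$ | $1/2$ | $0$ | $1$ | $1/2$ |

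On the real axis, $|F|$ vanishes at $\pm\tau$ and $\pm\alpha$, is infinite at $\pm s$ and $\pm f$, and is finite and positive elsewhere.

## 4. The critical speeds

**Lemma 5.** *The following statements hold, and so do those obtained by exchanging the indices.*

(a) *$W_1$ is even in $k$, is continuous in $(k,\rho_1,\rho_2)$, and satisfies $0<\tau_1+\alpha_2\le W_1\le\tau_1+f_2$.*

(b) *If $k\perp a_1$, then $W_1=\alpha_2$. If $k$ is neither perpendicular to $a_1$ nor parallel to $a_2$, then $W_1>\tau_1+\alpha_2$.*

(c) *$W\le\alpha_1+\alpha_2$.*

*Proof.* (a) Where $\alpha_2<f_2$, the function $Y_2$ is jointly continuous in its argument and the parameters, being the inverse of a continuous family of strictly increasing functions. Where $\alpha_2=f_2$, continuity follows from $\alpha_2\le Y_2\le f_2$.

The function $F_1(\lambda\tau_1)$ is jointly continuous in $\lambda\in[0,1]$ and the parameters. This follows from (12) where $\alpha_1>0$, and from $0\le F_1\le\rho_1\alpha_1^2$ where $\alpha_1=0$. Hence $W_1$ is continuous.

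Evenness and the upper bound are clear. The lower bound comes from $x=\tau_1$. It is positive because $\alpha_1$ and $\alpha_2$ never vanish together.

(b) If $k\perp a_1$, then $\tau_1=0$ and $W_1=Y_2(0)=\alpha_2$.

In the second case $\tau_1>0$ and $\alpha_2<|a_2|$. For small $\epsilon,\sigma>0$, formulas (12) and (9) give

$$F_1(\tau_1-\epsilon)\gtrsim\sqrt\epsilon,\qquad Y_2(\sigma)-\alpha_2\gtrsim\sigma .$$

So $x=\tau_1-\epsilon$ gives a value greater than $\tau_1+\alpha_2$ in (5) when $\epsilon$ is small.

(c) By continuity we may take $k$ generic. Suppose $W_1>\alpha_1+\alpha_2$. Let $x$ be a maximizer in (5) and put $y=Y_2(F_1(x))$. Then $y-\alpha_2>\alpha_1-x>0$, and (9) gives

$$2\rho_1\alpha_1(\alpha_1-x)\ge F_1(x)=-F_2(y)\ge2\rho_2\alpha_2(y-\alpha_2).$$

Hence $\rho_1\alpha_1>\rho_2\alpha_2$. Likewise, $W_2>\alpha_1+\alpha_2$ implies the opposite strict inequality. The two cannot both hold. ∎

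## 5. Counting the growing modes

In this section $k$ is generic and $0\le V\le\alpha_1+\alpha_2$. Define

$$L(z)=\log F_1(z)-\log F_2(z-V)+i\pi ,$$

so that $D(z)=F_2(z-V)(1-e^{L(z)})$.

Near any real point $e$, formula (12) shows that $L$ equals $\nu\log(z-e)$ plus a holomorphic function, with $\nu$ real. Call $e$ *singular* if $\nu\ne0$. There are finitely many singular points, and $|\operatorname{Re}L|\to\infty$ at each of them. Between them, $\operatorname{Im}L$ is locally constant on the real axis and is given by

$$\operatorname{Im}L(x)=\pi\big(1-\vartheta_1(x)-\vartheta_2(V-x)\big).\tag{13}$$

By (10), $L\to\log(\rho_1b_1/\rho_2b_2)+i\pi$ at infinity. Thus $L$ has finitely many zeros in the closed upper half-plane, and it is real on the real axis near each real zero.

Call a real zero *descending* if $L>0$ immediately to its left. To a real zero of order $n$ assign the weight $\kappa=\lceil n/2\rceil$ if it is descending, and $\kappa=\lfloor n/2\rfloor$ otherwise. Introduce the intervals

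$$J_1=\{x:\ \tau_1<x<s_1,\ \ \alpha_2<V-x<f_2\},$$

$$J_2=\{x:\ \alpha_1<x<f_1,\ \ \tau_2<V-x<s_2\}.$$

**Lemma 6.** *The number of zeros of $D$ in $\operatorname{Im}z>0$, counted with multiplicity, is*

$$N=\#\{j:\ J_j\ne\emptyset\}-\sum_{x\in\mathbb R,\ L(x)=0}\kappa(x).\tag{14}$$

*Proof.* The numbers $x$ and $V-x$ are not both negative, so the boundary values (13) lie in $[-\pi,2\pi]$. The function $\operatorname{Im}L$ is bounded, harmonic, and tends to $\pi$ at infinity. The maximum principle gives $|\operatorname{Im}L|<2\pi$ in the open half-plane. Hence $D$ and $L$ have the same zeros there, with the same multiplicities.

Apply the argument principle to $L$ on a large upper half-disc, indented by small upper semicircles at the singular points and the real zeros. We compute the winding number by counting signed crossings of the negative imaginary axis. There are no crossings on the large arc or on the indentations at singular points.

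On the indentation at a real zero of order $n$, the argument of $L$ decreases by $n\pi$. It starts at $0$ if the zero is descending and at $\pi$ otherwise. The contribution is $-\kappa$.

On the real axis, a crossing requires $\vartheta_1(x)+\vartheta_2(V-x)>1$. Since $V\le\alpha_1+\alpha_2$, we cannot have both $x>\alpha_1$ and $V-x>\alpha_2$. By the table, the inequality therefore holds exactly on $J_1\cup J_2$.

At the left endpoint of a nonempty $J_j$, the function $|F_1|$ is bounded and $|F_2|$ is bounded away from zero. Moreover, either $F_1\to0$ or $|F_2|\to\infty$ there. So $\operatorname{Re}L\to-\infty$. At the right endpoint the roles are reversed, and $\operatorname{Re}L\to+\infty$. Along $J_j$, therefore, $L$ passes from left to right below the origin and contributes $+1$. ∎

**Lemma 7.** *If $J_1\ne\emptyset$ and $V<W_1$, then $L$ has a descending zero in $x<\alpha_1$. If $J_2\ne\emptyset$ and $V<W_2$, then $L$ has a descending zero in $x>\alpha_1$.*

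*Proof.* In the first case $V>\tau_1+\alpha_2$. Let $x_*$ be a maximizer for $W_1$ and put $y_*=Y_2(F_1(x_*))$. Then

$$\alpha_2<V-\tau_1\le V-x_*<y_*<f_2 .$$

Hence $F_1(x_*)=-F_2(y_*)>-F_2(V-x_*)>0$, and in particular $x_*<\tau_1$. By (13), $L$ is real on $[x_*,\tau_1)$. It is positive at $x_*$ and tends to $-\infty$ at $\tau_1$. Its first zero on this interval is descending.

In the second case let $y_*$ be a maximizer for $W_2$. The same argument shows that $L$ is real on $(V-\tau_2,V-y_*]\subset(\alpha_1,f_1)$. It tends to $+\infty$ at the left end and is negative at the right end. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### Stability in $\mathcal K$

Let $k$ be generic and $0\le V<W(k)$. By Lemma 5(c), Lemmas 6 and 7 apply. They provide, for each nonempty $J_j$, a different real zero of weight at least one. So $N=0$.

It follows that every $u$ satisfying (6) is stable. If $u\in\mathcal K$, then $\lambda u$ satisfies (6) for $0\le\lambda<1$. Since $\mathcal S$ is closed, $\mathcal K\subset\mathcal S$.

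### Instability outside $\mathcal K\cup\mathcal E$

A direction with $k\cdot u>W(k)$ need not itself carry a growing mode. We find one by rotating $k$ until the threshold is only just exceeded.

Let $u\in\mathcal S\setminus\mathcal K$. After exchanging the two sides if necessary, the open set $\{k:\ k\cdot u>W_1(k)\}$ is nonempty. Let $\Gamma$ be one of its components. Since $W_1>0$, the closure of $\Gamma$ lies in the open half-circle $k\cdot u>0$. So $\Gamma$ is an arc with linearly independent endpoints, and $k\cdot u=W_1(k)$ at both of them.

**Claim.** *At each endpoint $k_0$ of $\Gamma$, we have $W_1=\tau_1+\alpha_2$.*

Suppose not. Let $x_0$ be a maximizer for $W_1(k_0)$ and put $y_0=Y_2(F_1(x_0))$. Then $x_0+y_0>\tau_1+\alpha_2$, so $\alpha_2<y_0<f_2$. Hence $F_1(x_0)>0$ and $0\le x_0<\tau_1$.

Both $m_1(x_0)^2$ and $m_2(y_0)^2$ are therefore finite and positive, and $x_0-k_0\cdot u=-y_0$. So for $k$ near $k_0$, the function $D$ is holomorphic in a fixed disc about $x_0$, is real on its real diameter, and depends continuously on $k$. For $k=k_0$ it vanishes at $x_0$.

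By Hurwitz's theorem, $D$ has a zero $z(k)$ that tends to $x_0$ as $k\to k_0$. Take $k\in\Gamma$ close to $k_0$. If $z(k)=x$ were real, we would have

$$|x|<\tau_1,\qquad \alpha_2<V-x<f_2,\qquad F_1(x)=-F_2(V-x).$$

This would give $V=x+Y_2(F_1(|x|))\le W_1(k)$, contrary to $k\in\Gamma$. So $z(k)$ is not real. Either it or its conjugate gives a growing mode, contrary to $u\in\mathcal S$. This proves the claim.

By Lemma 5(b), each endpoint is perpendicular to $a_1$ or parallel to $a_2$. The endpoints are linearly independent, so there is one of each kind and $a_1\cdot a_2>0$. Replacing $u$ by $-u$ if necessary, we may assume that the second endpoint is $a_2/|a_2|$. The equation $k\cdot u=\tau_1+\alpha_2$ at the two endpoints reads

$$|u_2|=1,\qquad u_1\,a_1\cdot a_2+u_2|a_2|^2=\theta_1\,a_1\cdot a_2+|a_2|^2 .$$

If $u_2=1$, then $u_1=\theta_1$. In that case $k\cdot u\le\tau_1+\alpha_2\le W_1$ for all $k$, a contradiction. So $u_2=-1$ and $u=\mu_1a_1-a_2$.

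Suppose $\mu_1>1$. Then $k\cdot u>\alpha_1=W_2(k)$ for one of the unit vectors $k\perp a_2$. The preceding argument with the indices exchanged gives $|u_1|=1$, a contradiction. Hence $\mu_1\le1$ and $u\in\mathcal E$.

Finally, $\mathcal K$ is closed and $\mathcal E$ is finite, so $\operatorname{int}\mathcal S=\operatorname{int}\mathcal K$. Since $W$ is continuous and positive, this interior is described by (6). Theorem 1 is proved. ∎

### Proof of Corollary 2

1. For $u\in\overline{\mathcal T}$ we have $|k\cdot u|\le\tau_1+\tau_2$. If $\alpha_2>0$, then $W_1\ge\tau_1+\alpha_2>\tau_1+\tau_2$. If $\alpha_2=0$, then Lemma 5(b) gives $W_1>\tau_1=\tau_1+\tau_2$. The same holds for $W_2$.

2. Taking $k\perp a_1$ and $k\perp a_2$ in Lemma 5(b) gives $\mathcal K\subset\mathcal A$. Also $\mathcal E\subset\mathcal A$ by definition. In the coordinates $(u_1,u_2)$, the set $\mathcal A$ has area 4, while the ellipse (3) has area $\pi(\rho_1+\rho_2)/\sqrt{\rho_1\rho_2}\ge2\pi$.

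3. When $c$ increases, so does $\tau$. By (8), $F(x)$ for $0\le x<\tau$ and $m(y)^2$ for $y>\alpha$ are nondecreasing in $c$. Hence $Y$, $W_1$ and $W_2$ are nondecreasing in $c$. The limit follows from $\mathcal T\subset\mathcal K\subset\mathcal A$.

4. Take $x=0$ in (5). By (9), $W_1$ is at least the root $y\in[\alpha_2,|a_2|]$ of
$$\rho_2^2(y^2-\alpha_2^2)^2=\rho_1^2\alpha_1^4\,(1-y^2/|a_2|^2).$$
This root is positive, continuous in $k$, and independent of the sound speeds. The same argument applies to $W_2$. ∎

## 7. The secondary symmetrizer and the proof of Theorem 3

Assume (6). We solve the transformed problem at each frequency with $k\ne0$ and $\gamma=\operatorname{Im}\omega>0$, and prove

$$\|U\|+\Lambda^{1/2}|\varphi|\lesssim\Lambda\gamma^{-2}\|g\|.\tag{15}$$

The norms are those of $L^2(dX_3)$, and implicit constants depend only on the background state. Inequality (15) is invariant under the scaling of (1)–(2), so we take $|k|=1$. Write

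$$F_j=F_j(z_j),\qquad \Sigma=|F_1|+|F_2|,\qquad r_j=|z_j|+\alpha_j .$$

Non-collinearity gives $r_1+r_2\gtrsim\Lambda$.

### Step 1. Reduction to a scalar inequality

On each side the transformed operator has the form $-i\omega A_0+iA(k)+A_3\partial_3$. The matrices are real symmetric, $A_0>0$, and $\langle A_3U,U\rangle=2\operatorname{Re}(q\bar w_3)$.

The energy identity for $R_j$ gives

$$E_j:=\operatorname{Re}(i\bar z_jF_j)=\gamma\int\langle A_0R_j,R_j\rangle\,dX_3\asymp\gamma\|R_j\|^2,\qquad E_j\le|z_j||F_j|.\tag{16}$$

The relation $\operatorname{div}h=0$ and the first equation of (1) show that the components of $R_j$ satisfy $\|\partial_3h_3\|+\|\partial_3w_3\|\lesssim\Lambda\|R_j\|$. The trace inequality and Lemma 4 then give $r_j^2\lesssim\Lambda\|R_j\|^2$. With (16), this yields $|F_j|\gtrsim\gamma r_j/\Lambda$. Therefore

$$\|R_1\|^2+\|R_2\|^2\gtrsim\Lambda,\qquad \Sigma\gtrsim\gamma.\tag{17}$$

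With the wall condition $w_3(0)=0$, the operator $iA(k)+A_3\partial_3$ is skew-adjoint on the half-line. So the wall problem with source $g_j$ has a unique solution $U_j^0$, and $\|U_j^0\|\lesssim\|g_j\|/\gamma$. Let $q_j^0$ be the trace of its total pressure.

Let $R_j^*$ be the solution of Lemma 4 at the frequency $\bar\omega$. Its energy identity gives $\gamma\|R_j^*\|^2\asymp E_j$. Green's formula gives

$$|z_j||q_j^0|=|\langle g_j,R_j^*\rangle_{L^2}|\lesssim(E_j/\gamma)^{1/2}\|g_j\|.\tag{18}$$

By Theorem 1, $D\ne0$. The unique solution of the transformed problem is therefore

$$U_j=U_j^0+\varphi R_j,\qquad \varphi=\frac{q_2^0-q_1^0}{D}.\tag{19}$$

By (16)–(19), estimate (15) follows once we prove

$$\frac{E_jE_l}{|z_l|^2}\lesssim\frac{\Lambda^2|D|^2}{\gamma^2}\qquad\text{for all }j,l\in\{1,2\}.\tag{20}$$

For $|z|\ge Z_0$, with $Z_0$ large and fixed, (10) gives $|D|\asymp|z|$ and $E_j\lesssim|z|^2$. So (20) holds there. It remains to treat $|z|\le Z_0$, where $\Lambda\asymp1$.

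### Step 2. The symmetrizer

For real $\eta$ with $|\eta|<1$, the function

$$D_\eta=(1+\eta)F_1+(1-\eta)F_2$$

is the function (11) for the densities $(1+\eta)\rho_1$ and $(1-\eta)\rho_2$, with $a_j,c_j,u$ unchanged. By Lemma 5(a) and compactness, there is $\epsilon\in(0,1)$ such that (6) persists for $|\eta|\le\epsilon$. By Theorem 1, none of these functions vanishes in $\operatorname{Im}z>0$, for any $k$.

The segment joining $D_{-\epsilon}(z)$ to $D_\epsilon(z)$ thus avoids $0$. Equivalently, $D_\epsilon/D_{-\epsilon}\notin(-\infty,0]$. Using the principal square root, define

$$\Psi=(D_\epsilon/D_{-\epsilon})^{1/2},\qquad M=\Psi/D_\epsilon .$$

The holomorphic multiplier $M$ is our secondary symmetrizer. It makes the interface symbol dissipative:

$$H:=\operatorname{Re}(MD)=\tfrac12\operatorname{Re}(\Psi+\Psi^{-1})>0\qquad(\operatorname{Im}z>0).$$

We use two properties of $H$. First, $H$ depends only on the ratio $F_1/F_2$, and $H\ge1$ when this ratio lies in $[0,\infty]$. So $H\ge1/2$ when the ratio lies in a fixed neighbourhood of $[0,\infty]$ in the Riemann sphere.

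Second,

$$|D|\ge\tfrac{\epsilon}{4}\,\Sigma\,\min(1,H).\tag{21}$$

To see this, suppose $|D|\le\epsilon\Sigma/4$. Since $|F_1-F_2|\ge\Sigma-|D|$, we have

$$|D_{\pm\epsilon}|=|D\pm\epsilon(F_1-F_2)|\ge\epsilon\Sigma/2 .$$

Hence $H\le|MD|\le2|D|/(\epsilon\Sigma)$, which proves (21).

### Step 3. A uniform lower bound for $D$

We claim that

$$|D|\gtrsim\frac{\gamma\Sigma}{r_l}\gtrsim\gamma\Sigma\qquad(|z|\le Z_0,\ \ l=1,2).\tag{22}$$

The function $H$ is positive and harmonic in the upper half-plane. Its Poisson representation gives Harnack's inequality in the form

$$H(z)\ge\frac{\operatorname{Im}z}{9\operatorname{Im}z^*}\,H(z^*)\qquad\text{if }|z-z^*|\le2\operatorname{Im}z^*.$$

First take $z^*=iZ_0$. For $Z_0$ large, the ratio $F_1/F_2$ at $z^*$ is close to $\rho_1b_1/\rho_2b_2$. So $H(z^*)\ge1/2$ and $H(z)\gtrsim\gamma$.

Now suppose that $r_l$, evaluated at $z$, is smaller than a small constant $r_0$. Choose $z^*$ so that $z_l^*=ir_l$; then $|z-z^*|\le2r_l$. Since $m_l\ge1$ on the imaginary axis, $|F_l(ir_l)|\le2\rho_lr_l^2$. On the other hand, (17) gives $\Sigma(z^*)\gtrsim r_l$. If $r_0$ is small enough, $F_1/F_2$ at $z^*$ is therefore close to $0$ or $\infty$. So $H(z^*)\ge1/2$ and $H(z)\gtrsim\gamma/r_l$.

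If $r_l\ge r_0$, the same bound follows from $H\gtrsim\gamma$. Since $\gamma\le r_l\lesssim1$, inequality (21) now gives (22).

### Step 4. Proof of (20) for $|z|\le Z_0$

*Case $j=l$.* By (16), the left side of (20) is at most $\Sigma^2$. Apply (22).

*Case $j\ne l$ and $|z_l|\ge\tau_l/2$.* Here $|z_l|\asymp r_l$. By (16) and (22),

$$\frac{E_jE_l}{|z_l|^2}\lesssim\frac{\Sigma^2}{r_l}\lesssim\frac{\Sigma^2}{r_l^2}\lesssim\frac{|D|^2}{\gamma^2}.$$

*Case $j\ne l$ and $|z_l|<\tau_l/2$.* By (12), $F_l$ is holomorphic, even, real on the real axis, and $O(\tau_l^2)$ in the disc of radius $3\tau_l/4$ about $0$. Cauchy's estimates give $|F_l'(\zeta)|\lesssim|\zeta|$ for $|\zeta|\le\tau_l/2$. Hence $|\operatorname{Im}F_l|\lesssim\gamma|z_l|$.

Since $F_j=D-F_l$, it follows that

$$E_j=\gamma\operatorname{Re}F_j-\operatorname{Re}z_j\operatorname{Im}F_j\lesssim\gamma\Sigma+|D|+\gamma|z_l|\lesssim|D|+\gamma|z_l| .$$

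Now use $|z_l|\ge\gamma$ and $\gamma\lesssim\Sigma\lesssim|D|/\gamma$ to get

$$\frac{E_jE_l}{|z_l|^2}\lesssim\frac{\Sigma\,(|D|+\gamma|z_l|)}{|z_l|}\le\frac{\Sigma|D|}{\gamma}+\gamma\Sigma\lesssim\frac{|D|^2}{\gamma^2}.$$

This proves (20), and hence (15). Plancherel's theorem gives existence, uniqueness and (7). The solution operator is holomorphic in $\omega$ and the constants are uniform in $\gamma$. The statement about $t<0$ therefore follows from the Paley–Wiener theorem.

### Step 5. The loss is optimal

The mechanism is a real zero of $D$ at which waves propagate on both sides; compare [2, 7].

Let $u\notin\overline{\mathcal T}$. Then $k\cdot u-\tau_1-\tau_2$ takes both signs on the unit circle, while $s_1+s_2-\tau_1-\tau_2$ has a positive minimum there. So some generic $k$ satisfies

$$\tau_1+\tau_2<V<s_1+s_2 .$$

On the nonempty interval $\{x:\ \tau_1<x<s_1,\ \tau_2<V-x<s_2\}$, the table shows that $L$ is real and runs from $-\infty$ to $+\infty$. Let $x_0$ be a zero of $L$ there, and put $z=x_0+i\gamma$ with $\gamma\to0$.

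The function $D$ continues analytically across $x_0$, so $|D(z)|\lesssim\gamma$. Both $m_1^2$ and $m_2^2$ are analytic and negative at $z=x_0$, so $\operatorname{Re}m_j\lesssim\gamma$. Let $w^*$ be the velocity component of $R_1^*$. By Lemma 4,

$$\|w^*\|^2\ge\frac{|z_1|^2}{2\operatorname{Re}m_1}\gtrsim\gamma^{-1},\qquad \|R_2\|^2\gtrsim\gamma^{-1}.$$

Take $g_1=(0,w^*,0)$ and $g_2=0$. The identity in (18), together with (19), gives

$$\|U_2\|=\frac{\|w^*\|^2\,\|R_2\|}{|z_1||D|}\gtrsim\gamma^{-2}\|g\|.$$

Fix $\gamma_0>0$, put $\gamma=\gamma_0/\lambda$, and multiply the frequency by $\lambda\to\infty$. At the new frequency, $\operatorname{Im}\omega=\gamma_0$ and $\Lambda\asymp\lambda$. The operator $g^w\mapsto U$ there has norm $\gtrsim\lambda^{-1}\gamma^{-2}=\lambda\gamma_0^{-2}$.

This operator depends continuously on the frequency. Sources concentrated near these frequencies therefore violate every estimate with $\sigma<1$. Theorem 3 is proved. ∎

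## 8. The exceptional pair can occur

**Proposition 8.** *Let*

$$a_1=(8\delta,1),\quad a_2=(\delta,0),\quad \theta_1=\tfrac1{10},\quad c_2=\tfrac\delta2,\quad \rho_1=1,\quad \rho_2=4 .$$

*For small $\delta>0$, the point $u=\frac7{20}a_1-a_2\in\mathcal E$ is stable and does not belong to $\mathcal K$.*

*Proof.* For $k=(0,1)$ we have $V=7/20$, while $W_1\le\tau_1+f_2=1/10+O(\delta)$. So $u\notin\mathcal K$.

Let $k=(\cos\phi,\sin\phi)$ be generic, with $V\ge0$. Since $V\le\frac7{20}\alpha_1+\alpha_2$, Lemma 6 applies. All constants below are independent of $\delta$ and $k$.

We first show that $V<W_2$. If $\alpha_1\ge2\delta$, then $V<\alpha_1\le W_2$. If $\alpha_1<2\delta$, then $\alpha_2=(1+o(1))\delta$ and $V\le1.7\delta$, whereas (9) gives $W_2\ge Y_1(4\alpha_2^2)\ge(2-o(1))\delta$.

By Lemmas 6 and 7, it now suffices to find a descending zero in $x<\alpha_1$ whenever $J_1\ne\emptyset$.

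From $sf=c\alpha$ and $f\ge|a|$ we get $s_1\le\alpha_1/\sqrt{99}$ and $s_2\le\alpha_2/2$. The identities $b^2(s^2-\tau^2)=s^4$ and $(f^2-\alpha^2)(\alpha^2-s^2)=\alpha^2(|a|^2-\alpha^2)$ then give

$$s_1-\tau_1\le\alpha_1^3/900,\qquad f_2-\alpha_2\le2\delta\sin^2\phi .$$

Suppose $J_1\ne\emptyset$ and put $\lambda=V-\tau_1-\alpha_2$. Then $V-f_2<s_1$, and

$$0<\lambda<\alpha_1^3/900+2\delta\sin^2\phi.\tag{23}$$

Positivity of $\lambda$ forces $k\cdot a_1>0$. Hence $\lambda=\alpha_1/4-\delta(\cos\phi+|\cos\phi|)$.

*Case $\cos\phi>0$.* Here $\sin\phi=4\lambda$ and $\alpha_1\le8\delta+4\lambda$. So (23) gives $\lambda=O(\delta^3)$. It follows that $\alpha_1\asymp\alpha_2\asymp\delta$ and $f_2-\alpha_2=o(\lambda)$.

By (13), $L$ is real on $(\tau_1,V-f_2)$, and it tends to $-\infty$ at the right end. At the point $x=\tau_1+\lambda/2$ of this interval, (4) gives

$$|F_1(x)|^2\gtrsim\delta\lambda,\qquad |F_2(V-x)|^2\lesssim\delta^3\lambda .$$

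So $L(x)>0$, and the interval contains a descending zero.

*Case $\cos\phi<0$.* Here $\alpha_1=4\lambda$ and $|\sin\phi|\le\alpha_1+8\delta$. So (23) gives $\alpha_1=O(\delta^3)$, and $\alpha_2\asymp\delta$. Also $V-\alpha_2=\frac7{20}\alpha_1$.

By (13), $L$ is real on $(s_1,\frac7{20}\alpha_1)$, and it tends to $+\infty$ at the left end. At the point $x=\alpha_1/4$ of this interval, (4) and (9) give

$$|F_1(x)|\lesssim\alpha_1^2,\qquad |F_2(V-x)|\gtrsim\delta\alpha_1 .$$

So $L(x)<0$, and again there is a descending zero.

Thus $N=0$ for every generic $k$ with $V\ge0$, and $u$ is stable. ∎
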